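\documentclass[pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=black,linkcolor=black,urlcolor=black}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Converting optical qubits with exponentially small failure probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\bf Linear optics with feed-forward is shown to convert an unknown photonic qubit into a cat-state qubit with unit fidelity and a failure probability that falls exponentially, rather than inversely, with the number of ancillary photons.}
\end{abstract}
\maketitle

\begin{figure*}[t]
\centering
\begin{tikzpicture}[>=stealth,
 box/.style={draw,minimum height=8mm,minimum width=21mm,align=center,font=\small}]
\node[box] (in) at (0,2.8) {DV qubit};
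\node[box] (sp) at (3.4,2.8) {splitter};
\node[box] (fm) at (7,2.8) {FM and PC};
\node[box] (pr) at (0,1.3) {$n$ probes};
\node[box] (sw) at (7,1.3) {switch};
\node[box] (er) at (11.4,1.3) {erasure};
\node[box] (po) at (0,0) {pointer};
\node[box] (bs) at (11.4,0) {one-photon BSM};
\node[box] (ca) at (0,-1.3) {cat mode};
\node[box] (ou) at (11.4,-1.3) {CV qubit};
\draw[->] (in)--(sp);
\draw[->] (sp)--node[above]{$a_j$}(fm);
\draw[->] (pr)--(sw);
\draw[->] (6.7,1.7)--(6.7,2.4);
\draw[->,dashed] (7.3,2.4)--(7.3,1.7);
\draw[->] (sw)--(er);
\draw[->] (po)--(bs);
\draw[->] (ca)--(ou);
\draw[->,dashed] (er)--(bs);
\draw[->,dashed] (bs)--(ou);
\draw[dotted,thick] (-1.35,-1.9) rectangle (1.35,1.9);
\end{tikzpicture}
\caption{{\bf Layout of the adaptive converter.} The input is divided into $T$ parts. In round $j$, part $a_j$ meets some of the probe modes at a Fourier multiport (FM) followed by photon counters (PC). The earlier counts decide which probe modes are used. Erasing the remaining probes leaves the qubit in the path of the pointer photon, and a Bell-state measurement (BSM) on its path and polarization completes the conversion. The dotted frame encloses the entangled resource. Dashed arrows carry classical data.}
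\label{fig}
\end{figure*}

An optical network is likely to carry qubits in several forms, because no one encoding is best for every task. In discrete-variable (DV) encodings, a qubit is the absence or presence of a photon in one mode (single rail) \cite{LR}, or the position of a photon in two modes (dual rail) \cite{KLM}. A leading continuous-variable (CV) encoding uses the even and odd cat states $\ket{C_\pm}\propto\ket{\alpha}\pm\ket{-\alpha}$ \cite{cats}. A converter between them should perform
\begin{equation}
c_0\ket0+c_1\ket1\;\longrightarrow\;c_0\ket{C_+}+c_1\ket{C_-}.
\label{task}
\end{equation}
It should also rarely fail, since a failure destroys a state that cannot be copied beforehand.

Hybrid entanglement \cite{hybrid} allows Eq.~(\ref{task}) to be realized by teleportation \cite{Sychev}. Darras {\it et al.} did so without post-selection, with a fidelity of about 80\% \cite{Darras}. As Jeong's commentary points out \cite{Jeong}, their success probability is intrinsically low, and only one Bell state is accepted. Schemes that accept two Bell states \cite{JBC}, including a recent one for polarization qubits \cite{Jadoon}, reach $1/2$. This is the limit for a linear-optical Bell-state measurement with vacuum ancillas \cite{CL}.

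Ancillary photons help, but slowly. The teleporter of Knill, Laflamme and Milburn (KLM) fails with probability $1/(N+1)$ when it uses $N$ photons \cite{KLM}, and changing its amplitudes does not improve this \cite{GM}. Boosted Bell-state measurements have the same scaling \cite{Grice,EvL}. If exactness is given up, an error of order $1/N^2$ is possible \cite{Franson}. Exponentially small failure is known for qubits that are {\it already} encoded in many photons \cite{encoded}, but a converter has to accept the bare qubit. For that task, order $1/N$ is to our knowledge the best failure probability so far obtained at unit fidelity.

Here we show that feed-forward improves this scaling exponentially (Fig.~\ref{fig}). Our converter uses $N=n+1$ entangled ancillary photons besides the cat mode, and it interrogates the input in $T$ rounds. Success is heralded, and the output is then exactly Eq.~(\ref{task}) up to a known Pauli operator. With $T=N$ rounds, the failure probability for every input is
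\begin{equation}
\varepsilon\le 2\,(3/4)^{n}.
\label{main}
\end{equation}
With the same photons and more rounds it can be made to approach
\begin{equation}
\varepsilon_\infty\le\exp[-(n!)^{1/n}]<e^{-n/e}.
\label{limit}
\end{equation}
In contrast, we prove that every exact dual-rail converter based on a fixed interferometer and photon counting has
\begin{equation}
\varepsilon\ge 1/(N+1).
\label{static}
\end{equation}
Components are taken to be ideal. A dual-rail input needs only passive linear optics, photon counters and feed-forward. A single-rail input also needs adaptive homodyne detection, whose local oscillator is not included in $N$.

Several ingredients are borrowed. KLM introduced the Fourier multiport that hides where a photon came from. Repeated partial detection with feedback has been used to generate entanglement between emitters \cite{MW} and between photons (``bleeding'') \cite{bleeding}. Two qubits can be joined in one photon \cite{Vitelli}, where a complete Bell-state measurement is easy \cite{Boschi}. The new ingredient is a resource that stops sending photons to the counters as soon as the input photon has been counted, without revealing whether this has happened.

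The first step is to divide the input. Let $a$ be the mode that holds $x\in\{0,1\}$ photons in the logical state $\ket x$. For a dual-rail qubit, the other rail $f_0$ holds $1-x$ photons and is set aside. Beam splitters perform
\[
a^\dagger\to\sum_{j=1}^T\sqrt{u_j}\,a_j^\dagger ,\qquad u_j>0,\quad\sum_ju_j=1 .
\]
We call $j$ a bin. The weights $u_j$ determine numbers $G_{j,r}$ through $G_{j,0}=G_{T+1,r}=1$ and
\begin{equation}
G_{j,r}=G_{j+1,r}\,(1+u_jG_{j,r-1})
\label{G}
\end{equation}
for $1\le j\le T$ and $1\le r\le n$. We shall find that the failure probability is exactly $1/G_{1,n}$.

The second step is to prepare the resource, whose amplitudes are defined by a random walk. The walk starts at $(j,r)=(1,n)$, where $r$ is the number of photons still available. With probability $p_{j,r}$ it places a photon in bin $j$ and moves to $(j,r-1)$. With probability $q_{j,r}=1-p_{j,r}$ it moves to $(j+1,r)$. It ends at $j=T+1$. We set $p_{j,0}=0$ and otherwise $p_{j,r}=u_j/(u_j+1/G_{j,r-1})$, so that
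\begin{equation}
q_{j,r}=\frac{G_{j+1,r}}{G_{j,r}},\qquad
\frac{p_{j,r}}{G_{j,r-1}}=u_jq_{j,r}\quad(r\ge1).
\label{ids}
\end{equation}
The first identity also holds for $r=0$. It shows that a walk at $(j,r)$ places no further photon with probability $\prod_{i\ge j}q_{i,r}=1/G_{j,r}$. Let $P(m)$ be the probability that the final occupations of the bins are $m=(m_1,\dots,m_T)$, and write $|m|=\sum_jm_j$.

Define the {\it address} $s_j(m)$ as the pair consisting of $m_1+\dots+m_j$ and the last occupied bin among $1,\dots,j$. It is $(0,0)$ if none of these bins is occupied, and for $j=0$. The resource contains $n$ {\it probe} photons, indistinguishable from the input photon, and one {\it pointer} photon. Probe $i$ has its own block of modes, namely an idle mode and a mode $(i;j,s)$ for each bin $j$ and address $s$. The pointer has one path for each address.

To each $m$ we assign a Fock state $\ket m$. If the $i$th photon placed by the walk lies in bin $j$, probe $i$ occupies the mode $(i;j,s_{j-1}(m))$. Probes with $i>|m|$ are idle. The pointer takes the path $s_T(m)$. Different $m$ give orthogonal states, and the resource is
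\begin{equation}
\Big(\sum_m\sqrt{P(m)}\,\ket m\Big)\otimes
\frac{\ket H\ket{C_+}+\ket V\ket{C_-}}{\sqrt2},
\label{resource}
\end{equation}
where $H$ and $V$ are the polarizations of the pointer. It has $n+1$ photons in $O(n^2T^2)$ modes, together with the cat mode.

The walk has a balance property on which the converter rests. Take any $k=(k_1,\dots,k_T)$ with $1\le|k|\le n$, and let $b$ be its last occupied bin. Let $S(k)$ be the set of all $m$ with $m_j=k_j$ for $j<b$ and $m_b=k_b-1$, the later entries being arbitrary. Then
\begin{equation}
P(k)=u_b\sum_{m\in S(k)}P(m).
\label{balance}
\end{equation}
To prove this, let $W$ be the probability that the walk reproduces $k$ before bin $b$ and then places at least $k_b-1$ photons in bin $b$. After these $k_b-1$ photons it stands at $(b,r)$ with $r=n-|k|+1\ge1$. It ends in $S(k)$ precisely if it now leaves the bin, so the sum in Eq.~(\ref{balance}) is $Wq_{b,r}$. It ends in $k$ precisely if it places one more photon there and none afterwards, so $P(k)=Wp_{b,r}/G_{b,r-1}$. Equation~(\ref{ids}) gives the claim.

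The third step is the measurement. Let $k_j$ be the total number of photons counted in round $j$. Before that round, we compute the address $s=s_{j-1}(k)$ of the {\it observed} counts and their sum $M$. A switch selects the $d=n-M+1$ modes
\[
a_j,\ (M+1;j,s),\ \dots,\ (n;j,s).
\]
These enter, in this order, a Fourier multiport with matrix elements $\omega^{\ell h}/\sqrt d$, where $\omega=e^{2\pi i/d}$ and $0\le\ell,h<d$. All its outputs are counted. We declare failure if the running total reaches $n+1$, or if it is still zero after round $T$.

Consider a single term $\ket m$ of the resource. While the observed counts agree with $m$, the selected probe modes contain exactly the probes $M+1,\dots,M+m_j$. For $x=0$ the record is therefore $k=m$.

For $x=1$, consider the term in which the input photon is in bin $t$. Then $k_j=m_j$ for $j<t$, and $k_t=m_t+1$. The observed address becomes $(M'+1,t)$, where $M'=m_1+\dots+m_t$. However,
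\begin{equation}
s_j(m)\ne(M'+1,t)\quad\text{for all }j\ge t,
\label{mismatch}
\end{equation}
because $s_j(m)$ either has first entry $M'$ or has second entry larger than $t$. From this point the switch selects only empty modes. Hence $k_j=0$ for all $j>t$, and the observed address no longer changes.

Now fix a record $k$ with $1\le K\le n$, where $K=|k|$, and with last occupied bin $b$. By the above it arises in just two ways: from $x=0$ with $m=k$, and from $x=1$ with $t=b$ and $m\in S(k)$. In every round except $b$, all these terms send the same Fock state into the multiport. In round $b$, the occupied ports are $1,\dots,k_b$ for $x=0$, and $0,\dots,k_b-1$ for $x=1$. Shifting every photon by one input port multiplies the amplitude for finding $\nu_h$ photons at the outputs $h$ by the known phase $e^{i\phi}=\omega^{\sum_hh\nu_h}$. By Eq.~(\ref{balance}), the two alternatives also have equal weight. Omitting the second factor of Eq.~(\ref{resource}), the unnormalized remaining state is
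\begin{equation}
\gamma\sqrt{P(k)}\,\big(c_0e^{i\phi}\ket{\Lambda_0}+c_1\ket{\Lambda_1}\big).
\label{post}
\end{equation}
Here $\gamma$ is the product of the multiport amplitudes, and $|\gamma|^2$ sums to one over the patterns with totals $k$. The normalized state $\ket{\Lambda_0}$ is what remains of $\ket k$, and $\ket{\Lambda_1}$ is what remains of $\sum_{m\in S(k)}\sqrt{u_bP(m)/P(k)}\,\ket m$. For a dual-rail input, $\ket{\Lambda_0}$ also includes the photon in $f_0$. Each successful record thus has probability $P(k)$ whatever the input, and
\begin{equation}
\varepsilon=P(0,\dots,0)=1/G_{1,n}.
\label{exact}
\end{equation}

It remains to extract the qubit from Eq.~(\ref{post}), which can be done with certainty. Both states $\ket{\Lambda_x}$ are known. Blocks $1,\dots,K-1$ are empty, block $K$ contains $x$ photons, and each later block contains one photon. In $\ket{\Lambda_0}$ the pointer is in the path $\ket{\pi_0}$ labeled $(K,b)$. In $\ket{\Lambda_1}$ it avoids that path, by Eq.~(\ref{mismatch}).

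We erase the probes $i>K$ one at a time, using a zero-diagonal basis in the spirit of Ref.~\cite{Walgate}. Let $\rho_x$ be the state of the probe in $\ket{\Lambda_x}$. Take an eigenbasis of $\rho_0-\rho_1$ and form its discrete Fourier transform. In the new basis, each diagonal element of $\rho_0-\rho_1$ equals the mean eigenvalue, which is zero. A single photon can be measured in any basis with linear optics \cite{Reck}, and in this basis every outcome is equally likely for $x=0$ and $x=1$. The state therefore keeps the form of Eq.~(\ref{post}), with new known normalized vectors. When these probes are gone, the Schmidt decomposition between block $K$ and the pointer gives, up to a known relative phase,
\begin{equation}
c_0\ket{\rm vac}\ket{\pi_0}+c_1\sum_{\mu=1}^{D}\sqrt{\lambda_\mu}\,f_\mu^\dagger\ket{\rm vac}\ket{\pi_\mu}.
\label{schmidt}
\end{equation}
The $f_\mu$ are orthonormal modes of block $K$, the states $\ket{\pi_0},\dots,\ket{\pi_D}$ are orthonormal, and $\sum_\mu\lambda_\mu=1$.

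For a dual-rail input, the first term carries an additional factor $f_0^\dagger$. We send $f_0,\dots,f_D$ through a Fourier multiport and detect the one photon. For a single-rail input, we measure the phase of each of $f_1,\dots,f_D$. On a mode with at most one photon, adaptive homodyne detection realizes the measurement $\ket\theta\bra\theta\,d\theta/2\pi$ with $\ket\theta=\ket0+e^{i\theta}\ket1$ \cite{Wiseman,RLW}. In either case all terms of Eq.~(\ref{schmidt}) acquire known factors of equal modulus. The pointer is left in
\[
c_0\ket{\pi_0}+c_1\sum_\mu\sqrt{\lambda_\mu}\,e^{-i\theta_\mu}\ket{\pi_\mu}
\]
with known phases $\theta_\mu$. An interferometer maps these two orthonormal states onto two fixed paths.

The input qubit is now in the path of the pointer, while its polarization is still entangled with the cat mode. The four Bell states of path and polarization are orthogonal states of one photon, so they can all be distinguished \cite{Boschi}. This measurement teleports the qubit to the cat mode, for any $\alpha\ne0$, up to a known Pauli operator.

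The $Z$ correction is a phase shift by $\pi$. The $X$ correction can be recorded classically, or removed at the price of a second cat mode. For the latter option, replace $\ket{C_\pm}$ by $\ket{C_\pm}\ket{C_\mp}$ in Eq.~(\ref{resource}), so that $X$ is an exchange of two modes. Then measure the second mode in the basis $(\ket{C_+}\pm\ket{C_-})/\sqrt2$. This is the minimum-error measurement for equiprobable states $\ket{\pm\alpha}$, which the Dolinar receiver implements by displacement, counting and feedback \cite{Dolinar}. After a conditional $Z$, the first mode is exactly as in Eq.~(\ref{task}).

We now evaluate the failure probability. For $T=1$, Eq.~(\ref{G}) gives $\varepsilon=1/(n+1)$, the KLM value. For general $T$, put $y_j=\sum_{i<j}u_i$ and $\delta_{j,r}=1/G_{j,r}-y_j$. Equation~(\ref{ids}) and $y_{j+1}=y_j+u_j$ give
\begin{equation}
\delta_{j,r}=q_{j,r}\,\delta_{j+1,r}+p_{j,r}\,\delta_{j,r-1},
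\label{delta}
\end{equation}
with boundary values $\delta_{T+1,r}=0$ and $\delta_{j,0}=1-y_j$. Induction on decreasing $j$ and increasing $r$ shows that $\delta_{j,r}\ge0$. It follows that $p_{j,r}\le u_j/y_{j+1}$.

Let $T\ge2$ and $0<g<1$. Choose the weights $u_1=(1-g)^{T-1}$ and $u_j=g(1-g)^{T-j}$ for $j\ge2$. Then $y_{j+1}=(1-g)^{T-j}$, so $p_{j,r}\le g$ for $j\ge2$. For any $1\le z<1/g$, set $w=(1-g)/(1-gz)\ge1$. We claim that
\[
\delta_{j,r}\le z^{-r}w^{T+1-j}\qquad(j\ge2).
\]
This holds on the boundary. Inserting it on the right of Eq.~(\ref{delta}) returns the same bound multiplied by $(1-p_{j,r})/w+p_{j,r}z$. This factor is nondecreasing in $p_{j,r}$ and equals one at $p_{j,r}=g$, which completes the induction. At $j=2$ we obtain
\begin{equation}
\frac1{G_{2,r}}\le u_1\Big[1+\frac{z^{-r}}{(1-gz)^{T-1}}\Big].
\label{bound}
\end{equation}
Take $T=n+1$, $g=1/4$, $z=2$ and $r=n$. The bracket equals two, $u_1=(3/4)^n$, and $G_{1,n}\ge G_{2,n}$. This proves Eq.~(\ref{main}).

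Even a fixed number of rounds improves the scaling. For $n\ge2$, take $z=n^{2T/n}$ and $g=(1-1/n)/z$. Equation~(\ref{bound}) gives $u_1G_{2,r}\ge(1+1/n)^{-1}$ for all $r\ge n/2$. Iterating Eq.~(\ref{G}) at $j=1$ yields
\[
u_1G_{1,n}\ge\sum_{\ell=1}^{\lceil n/2\rceil}(1+1/n)^{-\ell}\ge\frac n{2e}.
\]
Since $1-g\le(1+2T\ln n)/n$, we find
\begin{equation}
\varepsilon\le 2e\,(1+2T\ln n)^{T-1}/n^{T}.
\end{equation}
Up to logarithms, each round contributes a factor $1/n$.

For the opposite regime, fix $n$, take $u_j=1/T$ and let $T\to\infty$. Equation~(\ref{G}) reads $\ln G_{j,r}=\sum_{i\ge j}\ln(1+G_{i,r-1}/T)$, which is a Riemann sum up to $O(1/T)$. By induction on $r$, the difference $G_{j,r}-F_r((T+1-j)/T)$ tends to zero uniformly in $j$, where
\begin{equation}
F_0(\tau)=1,\qquad F_r(\tau)=\exp\int_0^\tau F_{r-1}(\tau')\,d\tau'.
\end{equation}
This recursion is familiar from the heights of recursive trees \cite{Drmota}. Thus $\varepsilon_\infty=1/F_n(1)$.

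To bound $F_n(1)$, put $B_r=1-(1-\tau)F_r$ on $[0,1]$. Then $B_0=\tau$, $B_r(0)=0$ and $B_r(1)=1$, and $F_r'=F_rF_{r-1}$ implies $B_r'=F_rB_{r-1}$. Let $L=\ln F_n$. By induction $F_r\ge F_{r-1}$, so $1\le F_r\le F_{n-1}=L'$ for $r<n$. Starting from $B_0\le L$ and integrating repeatedly, we get $0\le B_r\le L^{r+1}/(r+1)!$ for $r<n$. At $r=n-1$ and $\tau=1$ this says $L(1)^n\ge n!$, which proves Eq.~(\ref{limit}).

These figures should be compared with the best that is possible without feed-forward. Let $Q$ dual-rail qubits enter a fixed passive interferometer whose outputs are all counted, with $Q=1$ for a converter and $Q=2$ for a Bell-state measurement. An ancilla of at most $N$ photons enters with them. It is independent of the input, but may be entangled with an output system that stays outside. Let $E_\nu\ge0$ be the measurement operator on the input for the pattern $\nu=(\nu_h)$. The average failure probability is $\varepsilon=2^{-Q}\sum_{\rm fail}\tr E_\nu$.

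A successful pattern of an exact converter has $E_\nu$ proportional to the identity, because each of its Kraus operators must be a multiple of the map~(\ref{task}). A successful pattern of an unambiguous Bell-state measurement has $E_\nu$ proportional to a Bell projector. In both cases $\tr(\sigma E_\nu)=0$ for every traceless operator $\sigma$ on the first qubit.

Each qubit has a definite photon number, so the mean count at output $h$ has no cross terms between the sources:
\[
\sum_\nu\nu_hE_\nu=\ket{v_h}\bra{v_h}+A_h .
\]
Here $\ket{v_h}$ is an unnormalized state of the first qubit, $A_h$ acts trivially on that qubit, and unitarity gives $\sum_h\|v_h\|^2=2$. Let $\sigma_h=2\ket{v_h}\bra{v_h}/\|v_h\|^2-1$, or $\sigma_h=0$ if $v_h=0$. Multiply by $\sigma_h$, take the trace and sum over $h$. The right side becomes $2^{Q-1}\sum_h\|v_h\|^2=2^Q$, and the successful patterns drop out of the left side. Since $\sigma_h\le1$ and $\sum_h\nu_h\le N+Q$,
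\begin{equation}
2^Q=\sum_{\rm fail}\sum_h\nu_h\tr(\sigma_hE_\nu)\le(N+Q)\,2^Q\varepsilon .
\end{equation}
For $Q=1$ this is Eq.~(\ref{static}). For $Q=2$ it gives $\varepsilon\ge1/(N+2)$, which Grice's measurement attains for $N=2^\ell-2$ \cite{Grice}. That measurement is therefore optimal among all fixed interferometers, and adding one hybrid pair to it attains Eq.~(\ref{static}). Earlier bounds covered vacuum ancillas \cite{CL}, polarization-preserving interferometers \cite{OG}, and qudits with the minimal number of ancillary photons \cite{UG}.

Our converter passes this limit with only three ancillary photons, for which Eq.~(\ref{static}) allows 75\% success. With $n=2$ and three equal bins, $G_{1,2}=(145/81)(43/27)(13/9)$, giving 75.7\%. With many bins the success probability approaches $1-e^{1-e}\approx82.1\%$. By Eq.~(\ref{main}), failure probabilities of $10^{-3}$ and $10^{-6}$ are reached with 28 and 52 photons. A fixed interferometer needs at least 999 and 999\,999.

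The advantage extends beyond conversion. Give each of two input qubits its own $n$ probes, and let the path of a single pointer be labeled by both addresses. The two procedures act on separate tensor factors, so both qubits end up in this one photon with probability $(1-\varepsilon)^2$. They can then be measured in any joint basis. Hence $2n+1$ ancillary photons give a Bell-state measurement on unencoded qubits that fails with probability at most $4(3/4)^n$. Alternatively, any two-qubit gate can be applied to the pointer. The result is teleported out with certainty if a further four-valued label of the pointer is maximally entangled with two output photons. This realizes the gate with $2n+3$ photons and the same failure probability.

The scheme has clear costs. It needs fast switching, storage and, for $T=n+1$, $O(n^4)$ mostly empty modes. It assumes the hybrid entanglement in Eq.~(\ref{resource}), and does nothing to improve the quality of the cat states. The multiphoton resource is also demanding, although it hides no exponential overhead. Its photons are placed in sequence by a walk with polynomially many internal states, so it is a matrix product state of polynomial bond dimension. The erasure bases can therefore be computed efficiently, and the state has a preparation circuit of polynomial size \cite{Schon}. This circuit can be run in advance on a linear-optical cluster state \cite{BR}, with one dual-rail qubit per mode and with the photon of a hybrid pair teleported in by repeated trials. Deterministic conversion from dual to single rail \cite{RLW} then gives Eq.~(\ref{resource}).

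Photon loss limits the useful value of $n$. For a dual-rail input, a successful run counts all $N+1$ photons. Suppose that each is lost with the same probability $\kappa$, with no dark counts and no loss in the cat mode. Demanding $N+1$ counts then preserves unit fidelity, and the success probability is $(1-\kappa)^{N+1}(1-\varepsilon)$. With $n$ of order $\ln(1/\kappa)$, the total failure probability is $O(\kappa\ln(1/\kappa))$. By Eq.~(\ref{static}), a fixed interferometer that likewise demands all its photons cannot do better than order $\sqrt\kappa$.

The familiar $1/N$ law of linear-optical teleportation is thus a property of fixed interferometers. With feed-forward, a bare photonic qubit can be moved into another encoding using $O(\ln(1/\varepsilon))$ ancillary photons. We have not shown that the exponent in Eq.~(\ref{limit}) is optimal among adaptive schemes. Settling this, and finding simpler sources for the smallest resources, are natural next steps for networks that combine DV and CV qubits.

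\end{document}
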